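\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{esem}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\begin{document}

\title{The semigroups generated by scale invariant elliptic operators with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For $\alpha\ne2$ and arbitrary complex $b,c$ we characterize all realizations of $L=|x|^\alpha\Delta+c|x|^{\alpha-2}x\cdot\nabla-b|x|^{\alpha-2}$ which generate a $C_0$-semigroup in $L^p(\R^N)$, $1<p<\infty$. They exist if and only if $\re s_1+\min\{0,2-\alpha\}<N/p<\re s_2+\max\{0,2-\alpha\}$, where $s_i$ are the roots of $b+s(N-2+c-s)=0$. A realization is a generator exactly when it satisfies the first order Hille--Yosida estimate, and this is a condition on an explicit finite matrix. Some of the semigroups are not analytic. The existence problem is also solved for $p=1$.
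\end{abstract}

\section{Introduction}

This paper is concerned with the operator
\begin{equation}\label{defL}
L=|x|^\alpha\Delta+c|x|^{\alpha-1}\frac{x}{|x|}\cdot\nabla-b|x|^{\alpha-2}
\end{equation}
in $L^p(\R^N)$, where $\alpha\in\R\setminus\{2\}$ and $b,c\in\C$. Put $\Omega=\R^N\setminus\{0\}$. The minimal operator $L_{min}$ is the closure of $(L,C_c^\infty(\Omega))$. The maximal operator $L_{max}$ acts on all $u\in L^p$ such that $Lu$, computed in the sense of distributions in $\Omega$, belongs to $L^p$. Their domains are $D_{min}$ and $D_{max}$. A \emph{realization} is an operator between $L_{min}$ and $L_{max}$, and \emph{semigroup} means $C_0$-semigroup. We set
\[
s_0=\frac{N-2+c}{2},\qquad D_c=b+s_0^2,\qquad s_1=s_0-\sqrt{D_c},\qquad s_2=s_0+\sqrt{D_c}.
\]

For real $b,c$ with $D_c\ge0$ and $1<p<\infty$, Metafune, Okazawa, Sobajima and Spina \cite{MOSS} studied for which $p$ some realization is a generator, and constructed one, $L_{int}$, whose semigroup is positive and analytic. For $D_c<0$ they proved that positive solutions may fail to exist, in the spirit of \cite{BG}. Generation with $D_c<0$ was treated by Metafune and Sobajima \cite{MS} for Schr\"odinger operators in $L^2$. They found all generators of analytic semigroups on the half-line and gave partial results in $\R^N$. They left open whether the borderline realizations, which have infinitely many eigenvalues on the imaginary axis, generate a semigroup \cite[end of Section 4]{MS}. Complex potentials in $L^2(0,\infty)$ are studied in \cite{BDG,DR}.

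Our first result removes every assumption on $b$ and $c$, and includes $p=1$.

\begin{teo}\label{main}
Let $1<p<\infty$. Some realization of $L$ generates a semigroup in $L^p(\R^N)$ if and only if
\begin{equation}\label{range}
\re s_1+\min\{0,2-\alpha\}<N/p<\re s_2+\max\{0,2-\alpha\}.
\end{equation}
For $p=1$ the same holds with $\le$ in the second inequality if $\alpha<2$, and in the first if $\alpha>2$. In all these cases the realization $L_{int}$ defined by \eqref{Lint} generates a bounded analytic semigroup of angle $\pi/2$.
\end{teo}

For $D_c=0$ and $p>1$ the endpoints are thus excluded, although they are included in Theorem 1.2 of the arXiv version of \cite{MOSS}. We recall the journal version as having the open interval, and claim no credit for this correction.

The main purpose of the paper is to find \emph{all} generators. Under \eqref{range}, a function $u\in D_{max}$ has boundary values $(\xi(u),\eta(u))$ in a finite dimensional space $E_0\times E_1$. They are the coefficients of its singular terms at $0$ if $\alpha<2$, and at infinity if $\alpha>2$. The realizations are the operators $L_W$ given by $(\xi(u),\eta(u))\in W$, where $W$ is a subspace of $E_0\times E_1$. If $\dim W=\dim E_1$, formula \eqref{Theta} attaches to $W$ an explicit matrix $\Theta_W(\lambda)$.

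\begin{teo}\label{main2}
Let $1<p<\infty$ and assume \eqref{range}. The following are equivalent.
\begin{itemize}
\item[(i)] $L_W$ generates a semigroup in $L^p(\R^N)$.
\item[(ii)] On some right half-plane $(\lambda-L_W)^{-1}$ exists and $(\re\lambda)\|(\lambda-L_W)^{-1}\|$ is bounded.
\item[(iii)] $\dim W=\dim E_1$, and on some right half-plane $\Theta_W(\lambda)$ is defined and $\frac{\re\lambda}{|\lambda|}|\Theta_W(\lambda)|$ is bounded.
\end{itemize}
The semigroup is analytic if and only if $\Theta_W$ is bounded on some right half-plane. There are infinitely many generators if
\begin{equation}\label{nonunique}
\re s_2+\min\{0,2-\alpha\}<N/p<\re s_1+\max\{0,2-\alpha\},
\end{equation}
and otherwise $L_{int}$ is the only one.
\end{teo}

The implication (ii)$\Rightarrow$(i), false for general operators, is the core of the paper. It answers the question of \cite{MS} affirmatively, see Example \ref{border}. We do not classify the generators for $p=1$.

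In the setting of \cite{MOSS} the criterion reduces to linear algebra. Let $H_n$ be the space of spherical harmonics of degree $n$, and let $W_n^0,W_n^1\subset H_n$ be the spaces of leading coefficients of $W$, defined in \eqref{leading}.

\begin{teo}\label{main3}
Let $1<p<\infty$, $b,c\in\R$, $D_c\ge0$, and assume \eqref{range}. Then $L_W$ generates a semigroup if and only if $W_n^0\oplus W_n^1=H_n$ for every $n$. All these semigroups are analytic of angle $\pi/2$. The generators of positive semigroups are exactly $L_{int}$ and, when \eqref{nonunique} holds, the operators $L_\beta$, $\beta\in\R$, given by \eqref{Lbeta}.
\end{teo}

Several ideas come from earlier work. The use of Bessel kernels follows \cite{BDG,DR,MS}. For cone operators in $L^2$, Gil, Krainer and Mendoza \cite{GKM1,GKM2} characterized sectorial resolvent estimates through the action of dilations on the Grassmannian of domains. Our criterion for analyticity is an $L^p$ form of theirs, and Section 6 uses their flow. Schrohe and Seiler \cite{SS} developed an $L^p$ theory of sectorial extensions on compact conic manifolds, when no indicial root lies on the two critical lines. These results do not decide generation for non-sectorial realizations, see Example \ref{lower}. For Laplacians on graphs the generators are characterized in \cite{H}, and all of them are analytic. Non-uniqueness of positive semigroups was studied in \cite{MSS}; our contribution on this point is the proof that the list above is complete.

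Section 2 brings $L$ to a normal form and treats the radial operators and the harmonics of large degree. The two halves of Theorem \ref{main} are proved in Sections 3 and 4, and the latter also describes all realizations. Theorems \ref{main2} and \ref{main3} are proved in Sections 5 and 6. Section 7 contains examples, and two classical results are stated in the Appendix.

As in \cite{MOSS}, for $N=1$ we work on $(0,\infty)$. The sphere is then a point and only $H_0$ occurs.

\bigskip
\noindent\textbf{Notation.} $S$ is the unit sphere, $\Delta_S$ its Laplacian and $P_n$ the orthogonal projection onto $H_n$. We write $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$ and $\mu=\sqrt\lambda$. Powers and logarithms are principal, and $\sqrt{-1}=i$.

\section{Preliminary results}

\subsection{A normal form}

In polar coordinates $x=r\sigma$ we have $L=r^{\alpha-2}[(r\partial_r+s_0)^2-D_c+\Delta_S]$. Put
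\[
\gamma=1-\alpha/2,\qquad \rho=r^\gamma/|\gamma|,\qquad y=\log\rho,\qquad \partial=\rho\partial_\rho=\partial_y .
\]
The map $u\mapsto|\gamma|^{-1/p}r^{N/p+i\im s_0}u$ is an isometry of $L^p(\R^N)$ onto $X=L^p(\R\times S,dy\,d\sigma)$. It preserves test functions and, for real $c$, positivity. It transforms $L$ into the operator
\begin{equation}\label{normal}
L=\rho^{-2}\big[(\partial-a)^2-d+\kappa\Delta_S\big],\qquad a=\frac{N/p-\re s_0}{\gamma},\quad d=\frac{D_c}{\gamma^2},\quad\kappa=\frac1{\gamma^2},
\end{equation}
with which we work from now on. The $P_n$ commute with $L_{min}$ and $L_{max}$. On the range of $P_n$, $L$ consists of $\dim H_n$ copies of
\[
M_\nu=\rho^{-2}[(\partial-a)^2-\nu^2],\qquad \nu=\nu_n:=\sqrt{d+\kappa n(n+N-2)},
\]
acting in $Y=L^p(\R,dy)$. The sequence $\re\nu_n$ is nondecreasing and, if $N\ge2$, unbounded. For both signs of $\gamma$, the condition in Theorem \ref{main} becomes
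\begin{equation}\label{range2}
-\re\nu_0<a<2+\re\nu_0\qquad(a=2+\re\nu_0\text{ is allowed if }p=1),
\end{equation}
and \eqref{nonunique} becomes $\re\nu_0<\min\{a,2-a\}$.

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and let $\chi_R(y)=\chi(y/R)$.

\begin{lem}\label{cut}
Let $u\in D_{max}$ and $\partial u\in L^p_{loc}$. If $\rho^{-2}(2\chi_R'(\partial-a)u+\chi_R''u)\to0$ in $X$ as $R\to\infty$, then $u\in D_{min}$. This applies in particular when $\rho^{-2}u,\rho^{-2}\partial u\in X$.
\end{lem}
{\sc Proof.} The given expression equals $L(\chi_Ru)-\chi_RLu$, so $\chi_Ru\to u$ in the graph norm. Mollification in $y$ and $e^{t\Delta_S}$ commute with $\rho^2L$. Applied to $\chi_Ru$ they give test functions, supported in a fixed compact set, which converge to $\chi_Ru$ in the graph norm.\qed

\subsection{The radial operators}

Let $\re\nu\ge0$ and $\lambda\in\Sigma_\pi$. The solutions of $M_\nu u=\lambda u$ are spanned by $\rho^aI_\nu(\mu\rho)$ and
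\[
k_\lambda(\rho)=c_\nu\mu^\nu\rho^aK_\nu(\mu\rho),\qquad c_\nu=2^{-\nu}/\Gamma(1+\nu).
\]
We use the following facts from \cite[Chapter 10]{NIST}, uniformly for $|\arg z|\le\theta<\pi/2$. As $z\to0$,
\[
I_\nu(z)\sim c_\nu z^\nu,\qquad K_\nu(z)\sim2^{\nu-1}\Gamma(\nu)z^{-\nu}\ \ (\re\nu>0),\qquad K_0(z)=-\log\tfrac z2-\gamma_E+o(1),
\]
where $\gamma_E$ is Euler's constant. At infinity $I_\nu(z)\sim(2\pi z)^{-1/2}e^z$ and $K_\nu(z)\sim(2z/\pi)^{-1/2}e^{-z}$. Moreover
\[
(\nu-z\partial_z)I_\nu=-zI_{\nu+1},\qquad(\nu-z\partial_z)K_\nu=zK_{\nu+1},\qquad K_\nu=\frac{\pi(I_{-\nu}-I_\nu)}{2\sin\pi\nu}\ \ (\nu\notin\mathbb Z).
\]
For $f\in C_c^\infty(0,\infty)$ a solution of $\lambda u-M_\nu u=f$ is
\[
G_\lambda f(\rho)=\int_0^\infty G_\lambda(\rho,t)f(t)\frac{dt}t,\qquad G_\lambda(\rho,t)=\rho^at^{2-a}I_\nu(\mu\min\{\rho,t\})K_\nu(\mu\max\{\rho,t\}).
\]
Writing $w=\rho^{-a}u$, we define the boundary values
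\begin{equation}\label{bv}
\xi(u)=\lim_{\rho\to0}\rho^\nu(\nu-\partial)w,\qquad
\eta(u)=\begin{cases}\lim_{\rho\to0}(2\nu)^{-1}\rho^{-\nu}(\nu+\partial)w,&\nu\ne0,\\ \lim_{\rho\to0}(w-y\,\partial w),&\nu=0.\end{cases}
\end{equation}

\begin{lem}\label{radial}
Assume \eqref{range2} with $\nu$ in place of $\nu_0$.
\begin{itemize}
\item[(i)] $\xi$ is a continuous functional on $D_{max}(M_\nu)$. The restriction of $M_\nu$ to $\ker\xi$ has resolvent $G_\lambda$ in $\Sigma_\pi$, and $\|G_\lambda\|\le C_\theta/|\lambda|$ in $\Sigma_\theta$ for $\theta<\pi$.
\item[(ii)] If $\re\nu<a$, then $k_\lambda$ spans the kernel of $\lambda-M_{\nu,max}$ and $\xi(k_\lambda)=1$. Otherwise this kernel is trivial and $\xi=0$.
\item[(iii)] Let $p>1$. If $\re\nu\ge2-a$, then $D_{min}(M_\nu)=\ker\xi$. If $\re\nu<2-a$, then $\eta$ is continuous on $D_{max}(M_\nu)$, $D_{min}(M_\nu)=\ker\xi\cap\ker\eta$ and
\begin{equation}\label{etaG}
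\eta(G_\lambda f)=c_\nu\mu^\nu\int_0^\infty t^{2-a}K_\nu(\mu t)f(t)\frac{dt}t .
\end{equation}
\item[(iv)] If $\re\nu<\min\{a,2-a\}$, then $\eta(k_\lambda)$ equals
\begin{equation}\label{weyl}
-\frac{\Gamma(1-\nu)}{2\nu\Gamma(1+\nu)}\Big(\frac\lambda4\Big)^{\nu}\quad(\nu\ne0),\qquad-\frac12\log\frac\lambda4-\gamma_E\quad(\nu=0).
\end{equation}
\end{itemize}
\end{lem}
{\sc Proof.} For $|\lambda|=1$, $\lambda\in\Sigma_\theta$ and some $\delta>0$, the kernel $|G_\lambda(\rho,t)|$ is at most a constant times
\[
\begin{array}{ll}
t^2(1+|\log t|)(\rho/t)^{a+\re\nu}&\text{if }\rho\le t\le1,\\
\rho^2(1+|\log\rho|)(t/\rho)^{2-a+\re\nu}&\text{if }t\le\rho\le1,\\
\rho^{a+\re\nu}e^{-\delta t}&\text{if }\rho\le1\le t,\\
t^{2-a+\re\nu}e^{-\delta\rho}&\text{if }t\le1\le\rho,\\
\min\{\rho,t\}e^{-\delta|\rho-t|}&\text{if }\rho,t\ge1.
\end{array}
\]
Its integral against $d\rho/\rho$ is bounded in $t$. If $a<2+\re\nu$, its integral against $dt/t$ is also bounded in $\rho$. Schur's test and the identity $G_\lambda(\rho,t)=|\lambda|^{-1}G_{\lambda/|\lambda|}(|\mu|\rho,|\mu|t)$ give the bound in (i). By closedness, $G_\lambda$ is a right inverse of $\lambda-M_{\nu,max}$.

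The $y$-derivatives of the three expressions in \eqref{bv} are
\[
-\rho^{2-a+\nu}M_\nu u,\qquad(2\nu)^{-1}\rho^{2-a-\nu}M_\nu u,\qquad-y\rho^{2-a}M_0u .
\]
By H\"older's inequality the first is integrable on $y<0$, and so are the others if $\re\nu<2-a$. Since $w$ and $\partial w$ at $y=0$ are controlled by the graph norm, the limits exist and are continuous.

The formulas for Bessel functions give $\xi(\rho^aI_\nu(\mu\rho))=0$, $\eta(\rho^aI_\nu(\mu\rho))=c_\nu\mu^\nu$ and $\xi(k_\lambda)=1$. They also give \eqref{weyl}, because $\re\nu<1$ in (iv) and hence $\eta(\rho^aI_{-\nu}(\mu\rho))=0$ for $\nu\ne0$. For a test function $f$, $G_\lambda f$ is a multiple of $\rho^aI_\nu(\mu\rho)$ near $0$. Thus $\xi(G_\lambda f)=0$ and \eqref{etaG} hold for such $f$, and by density for all $f$. Since $\rho^aI_\nu(\mu\rho)\notin Y$, and $k_\lambda\in Y$ exactly when $\re\nu<a$, (i) and (ii) follow.

The functionals $\xi$ and, when defined, $\eta$ vanish on $D_{min}(M_\nu)$. By (i), $1-M_{\nu,min}$ has closed range. The annihilator of this range consists of the $L^{p'}$ solutions of the transposed equation, which is the same equation with $2-a$ in place of $a$. It is therefore spanned by $\rho^{2-a}K_\nu(\rho)$ if $\re\nu<2-a$, and is trivial otherwise. Together with \eqref{etaG} and the injectivity of $1-M_\nu$ on $\ker\xi$, this proves (iii).\qed

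\subsection{Spherical harmonics of large degree}

Let $X^n=\{u\in X:P_0u=\dots=P_nu=0\}$. For $N=1$ this space is trivial.

\begin{lem}\label{high}
Let $1\le p<\infty$ and $\theta<\pi$. For all large $n$ we have $D_{min}\cap X^n=D_{max}\cap X^n$, and $\lambda-L_{max}$ is invertible in $X^n$ for $\lambda\in\Sigma_\theta$, with inverse of norm at most $C/|\lambda|$.
\end{lem}
{\sc Proof.} {\bf Step 1.} We claim that, for large $n$,
\begin{equation}\label{rellich}
\|\rho^{-2}u\|+\|\rho^{-2}\partial u\|\le3\eps_n\|Lu\|\qquad(u\in D_{max}\cap X^n),\qquad\text{with }\eps_n\to0.
\end{equation}
Let $e_n(t)$ be the norm of $e^{t\kappa\Delta_S}$ on $X^n$. Since $\|P_l\|\le\dim H_l$, we have $e_n(t)\le\min\{1,\sum_{l>n}e^{-t\kappa l^2}\dim H_l\}$. With $a'=2-a$, dominated convergence gives
\[
\eps_n:=\int_0^\infty(1+t^{-1/2})e^{t(a'^2+|d|)}e_n(t)\,dt\to0 .
\]
The semigroup generated by $(\partial+a')^2$ is convolution with $h_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t-a'y}$. Here $\|h_t\|_1=e^{ta'^2}$ and $\|h_t'\|_1\le t^{-1/2}e^{ta'^2}$. Hence
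\[
v=-\int_0^\infty e^{-td}\,h_t*e^{t\kappa\Delta_S}Lu\,dt
\]
satisfies $\|v\|+\|\partial v\|\le\eps_n\|Lu\|$ and $[(\partial+a')^2-d+\kappa\Delta_S]v=Lu$, that is, $L(\rho^2v)=Lu$.

Each spherical component of $u-\rho^2v$ is therefore a combination of $\rho^{a\pm\nu_l}$ with $l>n$, and it belongs to $(1+\rho^2)Y$. If $\re\nu_l>|a|+2$, it must vanish. So $u=\rho^2v$ and \eqref{rellich} follows. Lemma \ref{cut} now gives the equality of the domains.

{\bf Step 2.} Consider in $\R^N$, with coordinates $\rho\sigma$, the operator $\operatorname{div}(\mathcal A\nabla)$, where $\mathcal A=\sigma\otimes\sigma+\kappa(I-\sigma\otimes\sigma)$. By Theorem \ref{gauss} it generates an analytic semigroup of angle $\pi/2$ in $L^p(\R^N)$. By dilation invariance its resolvent is bounded by $C_\theta/|\lambda|$ in all of $\Sigma_\theta$. It commutes with orthogonal transformations, hence with the $P_l$.

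Multiplication by $\rho^{N/p}$ transforms this generator into a restriction of $L'_{max}$, where $L'$ has the form \eqref{normal} with the same $\kappa$ and other values of $a,d$. For large $n$, $\lambda-L'_{max}$ is injective in $X^n$ by Lemma \ref{radial}(ii). So it is invertible there, with the bound $C_\theta/|\lambda|$, where $C_\theta$ does not depend on $n$.

{\bf Step 3.} The difference $L-L'$ is a linear combination of $\rho^{-2}\partial$ and $\rho^{-2}$. Step 1, applied to both operators, shows that their maximal domains in $X^n$ agree. It also shows that $\|(L-L')(\lambda-L'_{max})^{-1}\|\le1/2$ in $X^n$ for $\lambda\in\Sigma_\theta$ and $n$ large. A Neumann series completes the proof.\qed

\section{Negative results}

The next proposition proves the ``only if'' part of Theorem \ref{main}.

\begin{prop}\label{neg}
Let $\lambda>0$ and $\nu=\nu_0$.
\begin{itemize}
\item[(i)] If $a\le-\re\nu$, then $\lambda-L_{max}$ is not surjective.
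\item[(ii)] If $a>2+\re\nu$, or if $a=2+\re\nu$ and $p>1$, then $\lambda-L_{min}$ is not injective.
\end{itemize}
\end{prop}
{\sc Proof.} (i) No nonzero solution of $M_\nu u=\lambda u$ is in $L^p$ near $y=-\infty$. Indeed its leading term is a nonzero combination of $\rho^{a\pm\nu}$, or of $\rho^a$ and $y\rho^a$ if $\nu=0$, and $a+\re\nu\le0$.

Choose a radial test function $f$ with $\int t^{1-a}K_\nu(\mu t)f(t)\,dt\ne0$, and suppose that $\lambda u-Lu=f$ with $u\in X$. Integrability at infinity forces $P_0u=G_\lambda f+Ck_\lambda$. Near $0$ this is a solution of the homogeneous equation in which $\rho^aI_\nu(\mu\rho)$ has a nonzero coefficient. This is a contradiction.

(ii) Let $u=k_\lambda\in D_{max}$ and $\eps=a-2-\re\nu\ge0$. For $y<0$ we have $|\rho^{-2}u|\le Ce^{\eps y}(1+|y|)$ and $|\rho^{-2}(\partial-a)u|\le Ce^{\eps y}$. At infinity both decay exponentially in $\rho$. The expression in Lemma \ref{cut} thus has norm $O(R^{1/p-1}e^{-\eps R})$, which tends to $0$. Hence $u\in D_{min}$.\qed

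\section{The realizations of $L$}

From now on we assume \eqref{range2}, which then holds for every $\nu_n$.

\subsection{The operator $L_{int}$}

For $u\in D_{max}$ let $\xi_n(u)\in H_n$ be obtained by applying \eqref{bv}, with $\nu=\nu_n$, to $P_nu$. Define $L_{int}$ by
\begin{equation}\label{Lint}
D(L_{int})=\{u\in D_{max}:\ \xi_n(u)=0\text{ for all }n\}.
\end{equation}
This is a realization, and by Lemma \ref{radial}(ii) only finitely many of the conditions are nontrivial.

\medskip\noindent{\sc Proof of Theorem \ref{main}}, ``if'' part. Given $\theta<\pi$, take $n$ large. Then $L_{int}$ is the direct sum of the part of $L_{max}$ in $X^n$ and of finitely many operators from Lemma \ref{radial}(i). By that lemma and Lemma \ref{high}, $R_0(\lambda):=(\lambda-L_{int})^{-1}$ exists in $\Sigma_\theta$ and satisfies $\|R_0(\lambda)\|\le C_\theta/|\lambda|$.\qed

\subsection{The operators $L_W$ and their resolvents}

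In the rest of this section and in Sections 5 and 6, $1<p<\infty$. Set
\[
E_0=\bigoplus_{\re\nu_n<a}H_n,\qquad E_1=\bigoplus_{\re\nu_n<2-a}H_n .
\]
Let $\xi(u)=(\xi_n(u))\in E_0$, and define $\eta(u)\in E_1$ in the same way. By Lemmas \ref{radial} and \ref{high}, the map $(\xi,\eta):D_{max}\to E_0\times E_1$ is continuous and onto, with kernel $D_{min}$. So the realizations are exactly the closed operators $L_W$ with
\[
D(L_W)=\{u\in D_{max}:(\xi(u),\eta(u))\in W\},\qquad W\text{ a subspace of }E_0\times E_1,
\]
and $L_{int}$ corresponds to $W=\{0\}\times E_1$.

Let $\mu^\nu$ denote multiplication by $\mu^{\nu_n}$ on each $H_n$. Let $m(\lambda):E_0\to E_1$ be multiplication by the number $m_n(\lambda)$ given by \eqref{weyl} on each $H_n\subset E_0\cap E_1$, and zero on the other $H_n$. If $\dim W=\dim E_1$, we can write $W=\{(\xi,\eta):B_0\xi=B_1\eta\}$ with linear maps $B_j:E_j\to E_0$. Whenever the inverse exists, we put
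\begin{equation}\label{Theta}
\Theta_W(\lambda)=\mu^\nu\big(B_0-B_1m(\lambda)\big)^{-1}B_1\,\mu^\nu:\ E_1\to E_0 .
\end{equation}
Define also $V(\lambda):E_0\to X$ and $\tilde V(\lambda):X\to E_1$ by
\[
V(\lambda)h=\sum_nc_{\nu_n}\rho^aK_{\nu_n}(\mu\rho)h_n,\qquad(\tilde V(\lambda)f)_n=c_{\nu_n}\int_0^\infty t^{2-a}K_{\nu_n}(\mu t)P_nf(t,\cdot)\frac{dt}t .
\]

\begin{prop}\label{krein}
A point $\lambda\in\Sigma_\pi$ is in the resolvent set of $L_W$ if and only if $W$ is a complement of the graph of $m(\lambda)$, that is, $\dim W=\dim E_1$ and $\det(B_0-B_1m(\lambda))\ne0$. In this case
\begin{equation}\label{res}
(\lambda-L_W)^{-1}=R_0(\lambda)+Z(\lambda),\qquad Z(\lambda)=V(\lambda)\Theta_W(\lambda)\tilde V(\lambda).
\end{equation}
For $\theta<\pi$ there are $C,\delta>0$ such that, if also $\lambda\in\Sigma_\theta$, then with $\varphi(\rho)=\rho^\delta e^{-\delta\rho}$
\begin{gather}
C^{-1}|\Theta_W(\lambda)|\le|\lambda|\,\|Z(\lambda)\|\le C|\Theta_W(\lambda)|,\label{two}\\
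|Z(\lambda)f|\le\frac{C|\Theta_W(\lambda)|}{|\lambda|}\,\varphi(|\mu|\rho)\int_{\R\times S}\varphi(|\mu|\,\cdot)\,|f| .\label{point}
\end{gather}
\end{prop}
{\sc Proof.} By Lemma \ref{radial}, the solutions in $D_{max}$ of $\lambda u-Lu=f$ are the functions $u=R_0(\lambda)f+V(\lambda)\mu^\nu\xi$ with $\xi\in E_0$. Their boundary values are $(\xi,\,m(\lambda)\xi+\mu^\nu\tilde V(\lambda)f)$. Since $\tilde V(\lambda)$ is onto, exactly one of them lies in $D(L_W)$ for every $f$ if and only if $W$ is a complement of the graph. Solving for $\xi$ gives \eqref{res}.

Let $U$ be the isometry $Uu(\rho,\sigma)=u(|\mu|\rho,\sigma)$ and let $\lambda'=\lambda/|\lambda|$. Then
\[
V(\lambda)=|\mu|^{-a}UV(\lambda'),\qquad\tilde V(\lambda)=|\mu|^{a-2}\tilde V(\lambda')U^{-1}.
\]
The maps $V(\lambda')$ are injective, the maps $\tilde V(\lambda')$ are surjective, and both depend continuously on $\lambda'$ in a compact arc. This proves \eqref{two}. By the definition of $E_0$ and $E_1$ their kernels are bounded by $C\varphi$, which proves \eqref{point}.\qed

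Both $E_0$ and $E_1$ are nontrivial exactly when \eqref{nonunique} holds, and then both contain $H_0$. In this case we denote by $L_\beta$, $\beta\in\C$, the realization with boundary conditions
\begin{equation}\label{Lbeta}
\eta_0=\beta\xi_0,\qquad\xi_n=0\quad(n\ge1).
\end{equation}
Its matrix is
\begin{equation}\label{Thetabeta}
\Theta(\lambda)=\frac{\lambda^{\nu_0}}{\beta-m_0(\lambda)}\,P_0 .
\end{equation}

\section{Generation of $C_0$-semigroups}

{\sc Proof of Theorem \ref{main2}.} The implication (i)$\Rightarrow$(ii) is standard, and (ii)$\Leftrightarrow$(iii) follows from Proposition \ref{krein}. That proposition also gives the criterion for analyticity, since a densely defined operator generates an analytic semigroup exactly when its resolvent is $O(1/|\lambda|)$ on a right half-plane.

If $E_0$ or $E_1$ is trivial, the graph of $m(\lambda)$ has only one complement, so $L_{int}$ is the only generator. Otherwise, for every large $|\beta|$, \eqref{Thetabeta} is bounded on a right half-plane and $L_\beta$ is a generator.

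It remains to prove (i), assuming (ii) and (iii) on $\{\re\lambda>\omega\}$ with $\omega>0$. Write $R(\lambda)=(\lambda-L_W)^{-1}$ and $\Theta=\Theta_W$. We shall verify the Hille--Yosida estimates for all powers of $R(\lambda)$. The plan is to enclose the large eigenvalues near the right half-plane in cells, each containing boundedly many, to apply the Kreiss matrix theorem in each cell, and to sum the results.

\medskip
{\bf Step 1. The cells.} Let $F(z)=\det(B_0-B_1m(e^z))$. The function $F\not\equiv0$ and the entries of $F(z)\Theta(e^z)$ are finite linear combinations of functions $z^je^{\zeta z}$. They therefore belong to a finite dimensional, translation invariant space $\mathcal V$ of entire functions. We norm it by $\|g\|=\max_{[0,1]}|g|$. On the rectangle $\mathcal R=\{0\le\re z\le2,\ |\im z|\le\pi\}$ we have $|g|\le C\|g\|$ for all $g\in\mathcal V$.

There are $c_0>0$ and $q$ such that every nonzero $g\in\mathcal V$ has these two properties:
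\begin{itemize}
\item $g$ has at most $q$ zeros in $\mathcal R$, counted with multiplicity;
\item for some $x\in[0,\frac12]$ and $\theta\in[\frac{2\pi}3,\frac{3\pi}4]$, $|g|\ge c_0\|g\|$ on the three segments $\re z=x$ and $\im z=\pm\theta$ of $\mathcal R$.
\end{itemize}
Indeed, each $g$ of norm one has these properties with its own constants. The same $x,\theta$ and slightly worse constants work in a neighbourhood of $g$, by continuity and Rouch\'e's theorem. The unit sphere of $\mathcal V$ is compact, so uniform constants exist.

Fix an integer $k_0>\log\omega$. For integers $k\ge k_0$ apply the above to $g=F(k+\cdot)$, obtaining $x_k$ and $\theta_k$. By (iii), $\Theta$ is bounded on $(\omega,\infty)$. So each entry of $F(k+\cdot)\Theta(e^{k+\cdot})$ has norm at most $C\|F(k+\cdot)\|$. It follows that $|\Theta(e^{k+z})|\le C$ on the three segments, uniformly in $k$. Put
\[
r_k=e^{k+x_k},\qquad Q_k=\{z:\ r_k<|z|<r_{k+1},\ |\arg z|<\theta_k\}.
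\]
Then $e^{1/2}\le r_{k+1}/r_k\le e^{3/2}$, and the determinant has at most $q$ zeros in $Q_k$. By \eqref{two},
\begin{equation}\label{edge}
|\Theta(z)|\le C,\qquad\|R(z)\|\le C/|z|\qquad(z\in\partial Q_k,\ k\ge k_0).
\end{equation}

{\bf Step 2. The spectral projections.} Since $R_0$ is holomorphic in $\Sigma_\pi$, the Riesz projection of $L_W$ associated with $Q_k$ is
\[
\Pi_k=\frac1{2\pi i}\int_{\partial Q_k}Z(z)\,dz .
\]
At a zero $z_0$ of order $l$ of the determinant, $\Theta$ has a pole of order at most $l$. The range of the residue of $Z$ then lies in the sum of the spaces $V^{(j)}(z_0)E_0$, $j<l$. Hence $\Pi_k$ has rank at most $q\dim E_0$.

By (ii), Theorem \ref{kreiss} applies to $L_W-\omega$ on the range of $\Pi_k$, with constants independent of $k$. Taking Laplace transforms, we obtain
\begin{equation}\label{block}
\|R(\lambda)^n\Pi_kf\|\le C(\lambda-\omega)^{-n}\|\Pi_kf\|\qquad(\lambda>\omega,\ n\ge1).
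\end{equation}

Let $\varphi_k(\rho)=\varphi(r_k^{1/2}\rho)$. The norm of $\varphi_k$ in each Lebesgue space over $\R\times S$ is finite and independent of $k$, and $\sum_k\varphi_k$ is bounded. From \eqref{point} and \eqref{edge} we get $|\Pi_kf|\le C\varphi_k\int\varphi_k|f|$. We use this twice, together with H\"older's inequality, \eqref{block} and $R(\lambda)^n\Pi_k=\Pi_kR(\lambda)^n\Pi_k$:
\[
|R(\lambda)^n\Pi_kf|\le C\varphi_k\|R(\lambda)^n\Pi_kf\|\le C(\lambda-\omega)^{-n}\varphi_k\int\varphi_k|f| .
\]
The kernel $\sum_k\varphi_k(\rho)\varphi_k(t)$ has bounded integrals in each variable. Schur's test therefore gives, for all $l>j\ge k_0$,
\begin{equation}\label{sum}
\Big\|\sum_{j\le k<l}R(\lambda)^n\Pi_k\Big\|\le C(\lambda-\omega)^{-n}.
\end{equation}

{\bf Step 3. The powers of the resolvent.} Let $\omega_1=r_{k_0}>\omega$, $\lambda>\omega_1$ and $n\ge1$. Let $j\ge k_0$ be the largest index with $r_j\le\lambda/(2n)$, and take $j=k_0$ if there is none. In both cases
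\begin{equation}\label{choice}
r_j\ge e^{-3/2}\frac{\lambda}{2n},\qquad(\lambda-r_j)^{-n}\le2(\lambda-\omega_1)^{-n},
\end{equation}
because $(1-\frac1{2n})^n\ge\frac12$. Take $l$ with $r_l>2\lambda$, and let $G$ be the interior of $\bigcup_{j\le k<l}\overline{Q_k}$. Then $\lambda\in G$, and the residue of $(\lambda-z)^{-n}R(z)$ at $z=\lambda$ is $-R(\lambda)^n$. Hence
\[
R(\lambda)^n=\sum_{j\le k<l}R(\lambda)^n\Pi_k-\frac1{2\pi i}\int_{\partial G}(\lambda-z)^{-n}R(z)\,dz .
\]
The sum is controlled by \eqref{sum}, and \eqref{edge} holds on $\partial G$. The arc $|z|=r_j$ contributes at most $C(\lambda-r_j)^{-n}$. The contribution of the arc $|z|=r_l$ tends to $0$ as $l\to\infty$.

On the rest of $\partial G$ we have $|\arg z|\ge2\pi/3$, so $|\lambda-z|\ge\lambda+|z|/2$. The portion with $r_k\le|z|<r_{k+1}$ has length at most $Cr_k$. By Bernoulli's inequality and \eqref{choice}, this part of the integral is bounded by
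\[
C\sum_{k\ge j}\Big(\lambda+\frac{r_k}2\Big)^{-n}\le C\lambda^{-n}\sum_{k\ge j}\frac{2\lambda}{nr_k}\le C'\lambda^{-n}.
\]
Thus $\|R(\lambda)^n\|\le C(\lambda-\omega_1)^{-n}$, with $C$ independent of $\lambda>\omega_1$ and $n$. Since $L_W$ is closed and densely defined, it is a generator.\qed

\section{The case of real coefficients with $D_c\ge0$}

Here $0\le\nu_0<\nu_1<\cdots$. Order the components of $E_0\times E_1$ as follows: first the $\xi_n$ by decreasing $n$, then the $\eta_n$ by increasing $n$. The spaces of leading coefficients of $W$ are
\begin{equation}\label{leading}
\begin{aligned}
W_n^0&=\{\xi_n:\ (\xi,\eta)\in W,\ \xi_l=0\text{ for }l>n\},\\
W_n^1&=\{\eta_n:\ (0,\eta)\in W,\ \eta_l=0\text{ for }l<n\}.
\end{aligned}
\end{equation}
By convention $W_n^0=\{0\}$ if $H_n\not\subset E_0$, and $W_n^1=H_n$ if $H_n\not\subset E_1$.

\medskip\noindent{\sc Proof of Theorem \ref{main3}.} {\bf Step 1. The generators.} For $\re\mu>0$ set
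\[
\delta_\mu(\xi,\eta)=(\mu^\nu\xi,\ \mu^{-\nu}\eta+\epsilon\,\xi_0\log\mu),
\]
where $\epsilon=1$ if $\nu_0=0$ and $\epsilon=0$ otherwise. By \eqref{weyl}, $\delta_\mu$ maps the graph of $m(\lambda)$ onto the graph $\mathcal G$ of $m(1)$. By Proposition \ref{krein}, $\lambda$ is in the resolvent set exactly when $\delta_\mu W$ is a complement of $\mathcal G$. In that case
\[
\delta_\mu W=\{(\Theta_W(\lambda)h,\ m(1)\Theta_W(\lambda)h+h):h\in E_1\}.
\]
So $\Theta_W(\lambda)$ is the coordinate of $\delta_\mu W$ in the chart of the Grassmannian formed by the complements of $\mathcal G$.

Choose a basis of $W$ in echelon form for the above order, and let $|\mu|\to\infty$. If a basis vector $v$ has leading component $\xi_n$ with $\nu_n>0$, then $\mu^{-\nu_n}\delta_\mu v\to(\xi_n,0)$. If its leading component is $\eta_n$, then $\mu^{\nu_n}\delta_\mu v\to(0,\eta_n)$.

The remaining case is a leading component $\xi_0$ with $\nu_0=0$. If $W_0^1=\{0\}$, we use $\delta_\mu v/\log\mu\to(0,\xi_0)$. If $W_0^1=H_0$, let $v'$ be the basis vector with leading component $\eta_0$. Subtracting from $\delta_\mu v$ a multiple of $\delta_\mu v'$ of size $O(|\log\mu|)$, we obtain the limit $(\xi_0,0)$.

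Consequently $\delta_\mu W$ converges to
\[
W_\infty=\bigoplus_{H_n\subset E_0}W_n^0\times\bigoplus_{H_n\subset E_1}W_n^1,
\]
except that $W_0^0$ and $W_0^1$ are interchanged when $\nu_0=0$ and $W_0^1=\{0\}$. All the numbers $m_n(1)$ are nonzero, since $\log2\ne\gamma_E$. Comparing degree by degree, $W_\infty$ is a complement of $\mathcal G$ if and only if $W_n^0\oplus W_n^1=H_n$ for all $n$.

If this holds, $\Theta_W$ is defined and bounded for all large $\lambda\in\Sigma_\pi$. By \eqref{two}, $L_W$ then generates an analytic semigroup of angle $\pi/2$. Conversely, if $L_W$ is a generator, $\Theta_W(\lambda)$ is bounded as $\lambda\to+\infty$. It converges along a sequence, so $W_\infty$ is a complement of $\mathcal G$.

\medskip
{\bf Step 2. Positivity of $L_{int}$ and $L_\beta$.} Let $\mathcal D_+$ be the set of nonnegative test functions involving finitely many harmonics. It is dense in the positive cone of $X$. For $\lambda>0$ and $f\in\mathcal D_+$, the function $u=R_0(\lambda)f$ is real and smooth. It is $O(\rho^{a+\nu_0})$ at $0$ and decays at infinity.

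The function $g=\rho^a(I_{\nu_0}+K_{\nu_0})(\mu\rho)$ is positive and solves $Lg=\lambda g$. So $u/g$ is a supersolution of an elliptic equation without zero order term, and it tends to $0$ at both ends of $\R\times S$. The maximum principle gives $u\ge0$. Hence $R_0(\lambda)\ge0$.

If \eqref{nonunique} holds, then $\nu_0<1$ and $m_0(\lambda)\to-\infty$ as $\lambda\to+\infty$. For $\beta\in\R$, \eqref{res} and \eqref{Thetabeta} show that $L_\beta$ is a generator and that $(\lambda-L_\beta)^{-1}\ge R_0(\lambda)\ge0$ for large $\lambda$. Its semigroup is therefore positive.

\medskip
{\bf Step 3. There are no other positive semigroups.} Suppose that $R=(\lambda-L_W)^{-1}\ge0$ for some $\lambda>0$. Let $f\in\mathcal D_+$ and $h=\Theta_W(\lambda)\tilde V(\lambda)f$. Assume that $h\notin H_0$, and let $n\ge1$ be the largest degree with $h_n\ne0$. By \eqref{res}, $\rho^{\nu_n-a}Rf$ tends to a positive multiple of $h_n$ as $\rho\to0$. This is impossible, since $Rf\ge0$ and $h_n$ has mean zero. As $\tilde V(\lambda)\mathcal D_+$ spans $E_1$, the range of $\Theta_W(\lambda)$ lies in $H_0$.

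The transpose of $R$ is positive and has the same form, with $2-a$ in place of $a$. So the range of the transpose of $\Theta_W(\lambda)$ also lies in $H_0$. Hence $\Theta_W(\lambda)=\vartheta P_0$, and $\vartheta$ is real because $R$ and $R_0(\lambda)$ are real operators. If $\vartheta=0$, then $L_W=L_{int}$. Otherwise \eqref{nonunique} holds and, by \eqref{Thetabeta}, $L_W=L_\beta$ with $\beta=m_0(\lambda)+\lambda^{\nu_0}/\vartheta\in\R$.\qed

The proof shows that, for large $\lambda$, $L_{int}$ has the smallest resolvent among the generators of positive semigroups. For $D_c>0$ it is therefore the operator of the same name in \cite{MOSS}, whose minimality is proved in Section 5.2 of that paper.

\section{Examples}

\begin{esem}\rm
Let $L=\Delta-b|x|^{-2}$ with $N\ge3$ and $b\le-(N-2)^2/4$. By Theorem \ref{main}, a generator exists in $L^p$ if and only if
\[
\frac{2N}{N+2}<p<\frac{2N}{N-2}.
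\]
So the range stops shrinking once $b$ reaches the Hardy threshold. For $N=1,2$ and $b$ at or below the threshold, a generator exists for every $1\le p<\infty$. Strictly below the threshold none of the semigroups is positive, by \cite[Theorem 3.1]{MOSS}.
\end{esem}

\begin{esem}\label{border}\rm
Let $b,c\in\R$, $D_c<0$, $1<p<\infty$, and assume \eqref{range}. Then $\nu_0=i\tau$ with $\tau=2\sqrt{-D_c}/|2-\alpha|$, and \eqref{nonunique} holds. Put $\zeta=2i\tau\beta$. By \eqref{bv}, the condition $\eta_0=\beta\xi_0$ says that
\[
P_0u=\rho^a\big(C(\zeta\rho^{i\tau}+\rho^{-i\tau})+o(1)\big)\qquad(\rho\to0).
\]
We claim that \emph{$L_\beta$ generates a semigroup if and only if $|\log|\zeta||\ge\pi\tau/2$, and that the semigroup is analytic if and only if the inequality is strict.}

By \eqref{weyl}, $|m_0(\lambda)|=e^{-\tau\arg\lambda}/(2\tau)$. If $|\log|\zeta||<\pi\tau$, the eigenvalues in $\Sigma_\pi$ form a two-sided geometric sequence on the ray $\arg\lambda=-\tau^{-1}\log|\zeta|$. This excludes generation when $|\log|\zeta||<\pi\tau/2$, and excludes analyticity in the case of equality. On the other hand
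\[
2\tau|\beta-m_0(\lambda)|\ge\big||\zeta|-e^{-\tau\arg\lambda}\big| .
\]
For $\re\lambda>0$ the right side is bounded below by a positive constant when $|\log|\zeta||>\pi\tau/2$. In the case of equality it is at least $C(\frac\pi2-|\arg\lambda|)\ge C\re\lambda/|\lambda|$. Theorem \ref{main2} and \eqref{Thetabeta} prove the claim.

For $N=1$, $p=2$ and $\alpha=c=0$, the analytic range is the one found in \cite{MS}, and the case of equality is the one left open there.
\end{esem}

\begin{esem}\rm
Let $L=\Delta$ in $L^p(\R^2)$, $2<p<\infty$. Then $a=2/p$, $\nu_n=n$, $E_0=H_0$ and $E_1=H_0\oplus H_1$. The boundary values are the coefficients of $-\log|x|$, $1$, $x_1$ and $x_2$. By Theorem \ref{main3}, the generators are exactly the realizations defined by one nontrivial linear relation between the first two coefficients. No generator has a boundary condition involving the gradient at the origin.
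\end{esem}

\begin{esem}\label{lower}\rm
When $D_c<0$, generation is not determined by the limit points of the dilated domains. Let $L=\Delta+\frac12|x|^{-2}$ in $L^2(\R^2)$. Then $a=1$, $\nu_0=i\tau$ and $\nu_1=\tau$, with $\tau=1/\sqrt2$, and $E_0=E_1=H_0\oplus H_1$. Let $\xi',\xi''$ and $\eta',\eta''$ be the coordinates of $\xi_1$ and $\eta_1$ in a basis of $H_1$. For $t\ge0$ define $W_t$ by
\[
\xi''=0,\qquad\eta'=\eta_0,\qquad m_0(i)\,\xi_0=\eta_0-t\,m_1(i)\,\xi' .
\]
The parameter $t$ affects only the $\xi_0$ component of the basis vector with leading component $\xi'$. Hence the limit points of $\delta_\mu W_t$ as $\mu\to+\infty$ do not depend on $t$.

Eliminating $\xi'$, one finds that the eigenvalues in $\Sigma_{3\pi/4}$ with $\im\lambda>0$ are zeros of
\[
F_t(\lambda)=1-(\lambda/i)^{i\tau}\big(1-t(\lambda/i)^{-\tau}\big),
\]
and conversely. The same elimination gives $|\Theta_{W_0}|\le C(1+|F_0|^{-1})$ for $\re\lambda\ge1$. There $|F_0(\lambda)|\ge e^{\tau(\pi/2-\arg\lambda)}-1\ge\tau\re\lambda/|\lambda|$, so $L_{W_0}$ is a generator.

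For $t>0$ put $\lambda=ie^{2\pi k/\tau+z}$ with $k$ a large integer. The equation $F_t=0$ becomes $i\tau z=-\log(1-te^{-2\pi k}e^{-\tau z})$. By the contraction principle it has a solution $z=-i(t/\tau)e^{-2\pi k}(1+o(1))$. The corresponding eigenvalues satisfy $\re\lambda\sim(t/\tau)e^{2\pi k(\sqrt2-1)}\to\infty$. So $L_{W_t}$ is not a generator for any $t>0$.
\end{esem}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lem}{0}

The first result combines Aronson's Gaussian bounds \cite{A} with a theorem of Ouhabaz \cite{O}.

\begin{teo}\label{gauss}
Let $\mathcal A$ be a real, symmetric, bounded, measurable and uniformly positive definite matrix function on $\R^N$. The semigroup in $L^2(\R^N)$ associated with the form $\int\mathcal A\nabla u\cdot\nabla\overline v$ on $H^1(\R^N)$ extends to an analytic $C_0$-semigroup of angle $\pi/2$ in $L^p(\R^N)$ for every $1\le p<\infty$.
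\end{teo}

The second is the Kreiss matrix theorem, see \cite{K} and \cite[Section 18]{TE}. The case of a general norm follows from the Euclidean one, since every norm in dimension $n$ is $\sqrt n$-equivalent to a Hilbert norm.

\begin{teo}\label{kreiss}
For all $n$ and $K$ there is a constant $C$ with the following property. Let $T$ be an operator on a complex normed space of dimension at most $n$, such that $z-T$ is invertible and $\|(z-T)^{-1}\|\le K/\re z$ for $\re z>0$. Then $\|e^{tT}\|\le C$ for all $t\ge0$.
\end{teo}

\end{document}
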